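# From Born rates to three-body bottlenecks: solving the freeze out of even SIMP dark matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Strongly interacting massive particles $\pi$ with a shallow bound state $X=[\pi\pi]$ can deplete their number through the even-numbered chain $3\pi\to\pi X$, $XX\to\pi\pi$. The existing prediction for this mechanism uses a Born-level formation rate and an analytic relic density that is good to a factor of two. We improve both steps. First, for a flavor-singlet $X$ we solve the three-pion problem at threshold to all orders in the zero-range interaction and obtain the formation rate in closed form. Second, we derive an explicit relic density with a two-sided error bound, typically $-21\%$ to $+10\%$. It is set by the formation rate and depends only logarithmically on $XX$ annihilation. Together, these results fix the dark matter mass and self-scattering cross section in terms of the binding energy $E_B$. For five flavors and $E_B=0.1\,m_\pi$, any annihilation cross section allowed by $S$-wave unitarity gives $m_\pi\le35$ MeV and $\sigma_{\rm el}/m_\pi\ge55\ {\rm cm^2/g}$, at leading order in the interaction range and in $T/E_B$. With a shallow singlet, the even-numbered chain alone therefore does not give viable dark matter.

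## 1. Introduction

Thermal dark matter (DM) need not annihilate into Standard Model (SM) particles. In the strongly interacting massive particle (SIMP) mechanism, dark pions reduce their own number through $3\to2$ reactions [1,2]. Chu, Nikolic and Pradler [3] observed that a bound state $X$ of mass $m_X=2m_\pi-E_B$ opens a route that needs only even-numbered interactions,

$$\pi+\pi+\pi\leftrightarrow\pi+X,\qquad X+X\to\pi+\pi. \tag{1}$$

Their result, summarized in [4], scales as

$$\Omega_\pi^{\rm even}\propto\left(\frac{\kappa\,x_2^5\,e^{-2\kappa x_2}}{\langle\sigma_{XX\to\pi\pi}v\rangle}\right)^{1/3},\qquad \kappa=\frac{E_B}{m_\pi},\quad x=\frac{m_\pi}{T}. \tag{2}$$

It is quoted as accurate to a factor of two. The decoupling point $x_2$ of bound state formation must be taken from the solution itself, and the rates are tree-level amplitudes multiplied by a wave function at the origin. Chu, Pradler and Samart [5] later found that in the $Sp(4)$ theory a flavor-singlet $S$-wave state binds for $m_\pi/f_\pi\gtrsim3.5$. They determined its wave function and found no $P$-wave partner in the regime they control.

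A shallow bound state implies a large scattering length, $a\simeq(m_\pi E_B)^{-1/2}$. Rescattering among the three pions is then unsuppressed and must be summed. For a single boson species the exact threshold rate is known from atomic physics [6–8], and Braaten, Kang and Laha applied it to DM with a conserved particle number [9]. Exchange factors for bosons with internal states appear in studies of spinor condensates [10]. The single-species rate does not carry over to a singlet of several flavors, for which the Efimov effect is absent. On the cosmological side, Bernreuther et al. [11] showed that $3\pi\to\pi\rho$ sets the relic density when decays keep the $\rho$ in equilibrium with the SM. In (1), by contrast, $X$ is long-lived.

In this work we (i) compute the formation rate of the singlet to all orders, and (ii) solve the abundance evolution with explicit error bounds. Combining (i) and (ii) removes $f_\pi$ and the wave function from the prediction, up to a logarithm. As in [3,4], we assume that $X$ is long-lived and that the dark sector stays in kinetic equilibrium with the SM. We do not address the weakly coupled MeV-mass candidates also discussed in [4].

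## 2. Bound state formation to all orders

Consider $N$ degenerate pions in a real irreducible flavor representation; $N=5$ in the $Sp(4)$ theory. The singlet channel has a scattering length $a>0$ that is large compared with the range $r_0\lesssim1/m_\pi$. At leading order in $r_0/a\sim\sqrt\kappa$, only this channel interacts, and it does so with zero range [12]. The binding energy and the flavor-averaged elastic cross section are

$$E_B=\frac1{m_\pi a^2},\qquad \sigma_{\rm el}=\frac{8\pi a^2}{N^2}. \tag{3}$$

We write $\alpha\equiv\langle\sigma_{3\pi\to\pi X}v^2\rangle$, so that $\alpha n_\pi^3$ counts formation events per volume and time, with $n_\pi$ summed over flavors. For $T\ll E_B$ and $N\ge3$ we find

$$\boxed{\ \alpha=128\sqrt3\,\pi^2\,\frac{N+2}{N^5}\left(1-\frac{4\pi}{3\sqrt3\,N}\right)\frac{a^4}{m_\pi}\ } \tag{4}$$

For $N=5$ this is $\alpha=2.53\,a^4/m_\pi$. We now derive it, in non-relativistic units $m_\pi=a=1$.

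Let $\mathbf p_i$ be the momentum of pion $i$ in the center-of-mass frame, and $\mathbf k_i$ the relative momentum of the other two. Let $|e_i\rangle$ be the normalized flavor state in which those two form a singlet and pion $i$ has a given flavor. That flavor is conserved, and we suppress its label. Contracting indices gives $\langle e_i|e_j\rangle=1/N$ for $i\ne j$. The Bose-symmetric wave function at energy $E$ with incident wave $\Psi_0$ is

$$\Psi=\Psi_0+\sum_{i=1}^3\frac{F(\mathbf p_i)\,|e_i\rangle}{k_i^2+\frac34p_i^2-E-i0}.$$

At small pair separation $r$, its singlet component must be proportional to $1/r-1/a$. This gives the Skorniakov–Ter-Martirosian equation [13] with exchange strength $1/N$,

$$\left(\sqrt{\tfrac34p^2-E-i0}-1\right)F=4\pi\tilde\Psi_0+\frac1N\mathcal K_EF,\qquad 
\mathcal K_EF(\mathbf p)=\int\!\frac{d^3q}{(2\pi)^3}\frac{8\pi F(\mathbf q)}{p^2+q^2+\mathbf p\cdot\mathbf q-E-i0}. \tag{5}$$

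Here $\tilde\Psi_0(\mathbf p)$ is the Fourier transform of $\langle e_1|\Psi_0\rangle$ at $r=0$.

At threshold, $\Psi_0$ is a constant, totally symmetric flavor state. Only the $N$ states proportional to $|e_1\rangle+|e_2\rangle+|e_3\rangle$ interact. When normalized, they have overlap $c$ with $|e_1\rangle$, where $c^2=(N+2)/(3N)$. We set

$$F=-4\pi c\,(2\pi)^3\delta^3(\mathbf p)-\frac{32\pi^2c}{N}\,\frac{\phi(y)}{p^2},\qquad y=\frac{\sqrt3}{2}p.$$

After the angular integration, (5) becomes

$$(y-1-i0)\,\phi=1+\frac yN\hat L\phi,\qquad 
\hat L\phi(y)=\frac4{\sqrt3\pi}\int_0^\infty\frac{dy'}{y'}\ln\frac{y^2+yy'+y'^2}{y^2-yy'+y'^2}\;\phi(y'). \tag{6}$$

The physical solution has $\phi=-1+O(y)$ at small $y$ and decays as a power at large $y$. It has an outgoing-wave pole, $\phi\simeq Z/(y-1-i0)$.

The residue $Z$ determines the rate. At large $\pi$–$X$ distance $\rho$, the pole gives

$$\Psi\to-\frac{16\pi cZ}{N}\,\frac{e^{-r}}{4\pi r}\,\frac{e^{2i\rho/\sqrt3}}{\rho}\,|e_i\rangle.$$

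The relative velocity is $\sqrt3$, and $e^{-r}/(4\pi r)$ has squared norm $1/(8\pi)$. The three arrangements therefore carry a total flux $384\sqrt3\pi^2c^2|Z|^2/N^2$. In a Boltzmann gas, the Bose enhancement $3!$ cancels the factor $1/3!$ that counts triples. Since $N$ of the $N^3$ flavor states contribute,

$$\alpha=128\sqrt3\,\pi^2\,\frac{N+2}{N^5}\,|Z|^2. \tag{7}$$

To find $Z$ we use the scale invariance of the kernel at zero energy, which also underlies the single-species solutions [6–8]. Powers are eigenfunctions, $\hat Ly^z=L(z)y^z$ for $|{\rm Re}\,z|<1$, with

$$L(z)=\frac8{\sqrt3}\frac{\sin(\pi z/6)}{z\cos(\pi z/2)},\qquad G(z)\equiv1-\frac{L(z)}N.$$

The kernel is positive, so on the imaginary axis $L\le L(0)=4\pi/(3\sqrt3)<3$. Hence $G>0$ there for $N\ge3$, and there is no Efimov effect.

The Mellin transform $\Phi(z)=\int_0^\infty dy\,y^{z-1}\phi$ converges in a strip $0<{\rm Re}\,z<\delta$. It continues to ${\rm Re}\,z>-1$ with the single pole $-1/z$. Writing (6) as $\phi-\hat L\phi/N=(1+\phi)/y$ gives

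$$\Phi(z-1)=G(z)\,\Phi(z). \tag{8}$$

The outgoing-wave pole fixes the behavior far from the real axis: $\Phi\to2\pi iZ$ as ${\rm Im}\,z\to+\infty$, and $\Phi\to0$ as ${\rm Im}\,z\to-\infty$.

For $-1<{\rm Re}\,z<0$, define

$$h(z)=\frac1{2i}\int_{-i\infty}^{i\infty}dz'\,\ln G(z')\,\cot\pi(z'-z).$$

The function $\ln G$ is analytic near the contour and decays exponentially along it, so $h$ continues to a slightly wider strip. The pole of the cotangent then gives $h(z)-h(z-1)=\ln G(z)$. Thus $R(z)=e^{h(0)-h(z)}$ also solves (8). It has $R(0)=1$, no zeros or poles in the strip, and finite nonzero limits at $\pm i\infty$.

The quotient $\Phi/R$ has period one and residue $-1$ at each integer. It is bounded at $+i\infty$ and vanishes at $-i\infty$. Liouville's theorem fixes it uniquely,

$$\Phi(z)=-\frac{\pi e^{-i\pi z}}{\sin\pi z}\,R(z),\qquad\text{so that}\qquad Z=R(i\infty).$$

Because $G$ is even, the principal value in $h(0)$ vanishes and $h(0)=\frac12\ln G(0)$. For $z\to i\infty$ the cotangent tends to $i$. Therefore

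$$Z=\sqrt{G(0)}\;\exp\left[-\frac i2\int_{-\infty}^\infty d\tau\,\ln G(i\tau)\right]. \tag{9}$$

The integral is real, so $|Z|^2=G(0)$. Inserting this in (7) gives (4).

There are two independent checks. Iterating (6) once and using the symmetry $y'\to1/y'$ of the kernel at $y=1$ gives ${\rm Re}\,Z=1-L(0)/(2N)+O(N^{-2})$, in agreement with (9). The normalization can be compared with the single-species result [6–8],

$$\alpha_{N=1}=128\pi^2(4\pi-3\sqrt3)\,\frac{\sin^2\vartheta}{\sinh^2\pi s_0+\cos^2\vartheta}\,\frac{a^4}{m_\pi}\le67.1\,\frac{a^4}{m_\pi}, \tag{10}$$

where $s_0\simeq1.006$ and $\vartheta$ is the Efimov phase. The modulus of (4) at $N=1$ reproduces the prefactor $128\pi^2(4\pi-3\sqrt3)$ exactly.

A three-pion bound state would add reactions to (1). For $N\ge5$ there is none. Such a state would solve (5) with $\Psi_0=0$ and $E<-1$. Put $\omega=(1+3p^2/4)^{1/2}$ and take the positive function $g=1/p^2-1/[4(p^2+9)]$. Since $v-\arctan v$ is non-negative and increasing for $v\ge0$,

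$$\mathcal K_{-1}g=\frac4p\left[\arctan\frac p{2\omega}-\frac14\arctan\frac p{2(\omega+3)}\right]\le\frac{3(\omega+4)}{2\omega(\omega+3)}\le\frac{45(\omega^2+8)}{4(\omega+1)(4\omega^2+23)}=5(\omega-1)g.$$

The second inequality is equivalent to $7\omega^4+5\omega^3+42\omega^2+130\omega\ge184$, which holds for $\omega\ge1$. The kernel is positive and decreases as $E$ is lowered. Schur's test then gives

$$\frac1N\langle F,\mathcal K_EF\rangle\le\frac1N\Big\langle F,\frac{\mathcal K_{-1}g}{g}F\Big\rangle\le\langle F,(\omega-1)F\rangle<\Big\langle F,\Big(\sqrt{\tfrac34p^2-E}-1\Big)F\Big\rangle,$$

which contradicts (5).

We will see that freeze out occurs at $T\simeq0.1E_B$, so the threshold rate is the relevant one. The thermal correction can be computed in the single-exchange approximation, which is leading in $1/N$. One iteration of (5) gives the amplitudes

$$\mathcal T_i\propto\frac1{(1+ik_i)\,[1+(\mathbf p_i+\mathbf q/2)^2]},$$

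where the outgoing momentum obeys $\frac34q^2=1+E$. The rate is proportional to $q\sum_{ij}\mathcal T_i^*\mathcal T_j\langle e_i|e_j\rangle\le(1+2/N)\,q\sum_i|\mathcal T_i|^2$, with equality at threshold. Averaging over the direction of $\mathbf q$, and then thermally with $E=k^2+\frac34p^2$, gives

$$\frac{\alpha(T)}{\alpha(0)}\le\left\langle\frac{\sqrt{1+E}}{(1+k^2)\left[1+\frac E2+\frac34p^2+\frac9{16}\left(p^2-\frac E3\right)^2\right]}\right\rangle=1-\frac{3T}{E_B}+\dots \tag{11}$$

The averaged quantity never exceeds one, because $\sqrt{1+E}\le1+E/2$. At this order, thermal motion can only lower the rate.

## 3. Formation-limited SIMP freeze out

We write $\beta\equiv\langle\sigma_{XX\to\pi\pi}v\rangle$, with $\beta n_X^2$ the event rate per volume, and $Y_{\pi,X}=n_{\pi,X}/s$. After chemical decoupling, the Boltzmann equations of [3] read

$$Y_\pi'=-2j+2b,\qquad Y_X'=j-2b,\qquad j=AY_\pi\Big(Y_\pi^2-\frac{Y_X}K\Big),\qquad b=BY_X^2. \tag{12}$$

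A prime denotes $d/dx$. For $N_X$ degenerate bound states,

$$A=\frac{\alpha s^2}{xH},\qquad B=\frac{\beta s}{xH},\qquad K=\frac{N_X}{N^2}\big[2\pi x(2-\kappa)\big]^{3/2}e^{\kappa x}\frac s{m_\pi^3}.$$

We take $\alpha$, $\beta$ and the number of relativistic degrees of freedom $g_*$ to be constant. The evolution starts at some $x_0\ge3/(2\kappa)$ in Saha equilibrium, $Y_X=KY_\pi^2$, with total yield $Y_0$.

Define $x_*$ and $Y_*$ by the two conditions $x_*AY_*^2=2$ and $2BK^2Y_*=A$, both evaluated at $x_*$. In terms of $u=2\kappa x$, they give

$$Y_*=\sqrt{\frac{2H}{\alpha s^2}}\,\Bigg|_{x_*},\qquad 
u_*^2e^{u_*}=\frac{N^4}{N_X^2}\,\frac{\kappa^2m_\pi^6\,\alpha^{3/2}}{(2\pi)^3(2-\kappa)^3\beta}\sqrt{\frac2{H(x=1)}}. \tag{13}$$

Both are fixed by the input parameters. For $u_*\ge12$, the final yield is $\eta Y_*$ with

$$\boxed{\ \left[1+\Big(\frac6{u_*-7}\Big)^{2/3}\right]^{-1/2}\le\eta\le\Big(1+\frac1{u_*}\Big)^2\ } \tag{14}$$

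Both limits tend to one at large $u_*$. At the typical value $u_*=20$ they are $0.79$ and $1.10$.

In (14) we have dropped corrections of order $(Y_*/Y_0)^3$, $e^{u_0-u_*}$ and $u_*\epsilon$. Here $\epsilon=K(x_*)Y_*$ measures the bound fraction. At the observed abundance, $\epsilon\simeq1.5\times10^{-4}(x_*/100)^{1/2}(\beta m_\pi^2)^{-1/2}$. All three corrections are below one percent for the cases in Table 1.

The derivation uses $A\propto x^{-5}$ and $BK^2\propto x^{-5}e^{2\kappa x}$, which imply

$$A\,dx=\frac{2u_*^4}{Y_*^2}\frac{du}{u^5},\qquad 2BK^2=\frac A{Y_*}\,e^{u-u_*}. \tag{15}$$

We begin with the lower limit, which follows from the full system (12). The deficit $\Delta=KY_\pi^2-Y_X$ obeys

$$\Delta'=K'Y_\pi^2+(2+4KY_\pi)\,b-(1+4KY_\pi)\frac{AY_\pi}K\,\Delta.$$

The first two terms are non-negative for $\kappa x\ge3/2$. Hence $\Delta\ge0$, and $X$ never exceeds its Saha value. The number of constituents $Y=Y_\pi+2Y_X$ and the number of particles $W=Y_\pi+Y_X$ then satisfy

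$$Y'=-2b\ge-2BK^2Y^4,\qquad W'=-j\ge-AW^3. \tag{16}$$

The second relation is the bottleneck. The reaction $XX\to\pi\pi$ conserves the number of particles, so only three-body collisions can reduce it.

Integrating the first inequality up to $x_*$ gives

$$\frac{Y_*^3}{Y^3(x_*)}-\frac{Y_*^3}{Y_0^3}\le6u_*^4e^{-u_*}\int_3^{u_*}\frac{e^u\,du}{u^5}\le\frac6{u_*-7}. \tag{17}$$

For the last step, compare the integral with $e^{u_*}/[u_*^4(u_*-7)]$. At $u_*=12$ the latter exceeds $1.56$. The integral is below $1.41$ by the trapezoidal rule with unit steps, since its integrand is convex. For larger $u_*$ the comparison function grows faster, the ratio of derivatives being $(u_*^2-12u_*+28)/(u_*-7)^2>1$.

Let $Y_-$ be the lower limit on $Y(x_*)$ from (17). If $W(x_*)<Y_-$, then $Y_X\le KY_-^2$. In either case $W(x_*)\ge Y_-(1-\epsilon Y_-/Y_*)$. Integrating the second inequality in (16) from $x_*$ onward gives

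$$\frac{Y_*^2}{W^2(\infty)}\le\frac{Y_*^2}{W^2(x_*)}+1.$$

The DM mass density is at least $m_\pi sW$, so the lower limit in (14) follows. The argument also holds for temperature-dependent rates, provided $\alpha$ in (13) is an upper bound at all times and $\beta$ is an upper bound for $x\le x_*$.

For the upper limit we eliminate $X$ by the steady-state condition $j=2b$, as is customary for DM bound states [14]. Near $x_*$, the bound states relax at a rate $\sim H/\epsilon$, while their abundance changes at a rate $\sim u_*H$. The error is therefore $O(u_*\epsilon)$. With $\theta=1-Y_X/(KY_\pi^2)$ and $w=(Y_*/Y)^2$, Eqs. (12) and (15) reduce to

$$\frac{dw}{du}=\frac{4u_*^4}{u^5}\,\theta,\qquad \frac\theta{(1-\theta)^2}=\frac{e^{u-u_*}}{\sqrt w}. \tag{18}$$

If $w$ ever exceeds one, then $\eta<1$ and the limit holds. Otherwise $\theta\ge\theta_0$, where $\theta_0$ is defined by $u-u_*=\tau(\theta_0)\equiv\ln\theta_0-2\ln(1-\theta_0)$. Integration by parts and Jensen's inequality give

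$$w(\infty)\ge\int_0^1d\theta_0\left[1+\frac{\max(\tau,\,u_0-u_*)}{u_*}\right]^{-4}\ge\left[1+\frac{1+e^{u_0-u_*}}{u_*}\right]^{-4}.$$

Here we used $\int_0^1\tau\,d\theta_0=1$ and $\theta_0\le e^\tau$. This is the upper limit in (14).

The relic density is thus

$$\Omega_\pi^{\rm even}h^2=0.12\,\eta\left(\frac{x_*}{100}\right)^2\left(\frac{m_\pi}{100\ {\rm MeV}}\right)^{3/2}\left(\frac{2.1\times10^4}{\alpha m_\pi^5}\right)^{1/2}\left(\frac{10.75}{g_*}\right)^{3/4}. \tag{19}$$

This has the form of ordinary $3\to2$ freeze out [1,11], delayed from $x\simeq20$ to $x_*\simeq10/\kappa$. From (13), $d\ln Y_*/d\ln\beta=-2/(u_*+2)\simeq-0.09$. Most of the cube-root dependence in (2) is therefore cancelled by the shift of $x_2$.

We can test (19) against the published numerical solution [3,4]. It reaches the observed abundance for $N=5$, $N_X=15$, $m_\pi=0.2$ GeV, $m_\pi/f_\pi=5$, $\kappa=0.1$ and a radial wave function $1.4\,m_\pi^{3/2}$ at the origin. Equations (8) and (9) of [3] then give $\alpha m_\pi^5=6.2\times10^4$ and $\beta m_\pi^2=166$. With these inputs, $u_*=17.0$ and $0.11\le\Omega h^2\le0.16$, in agreement with that solution.

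We now insert the all-orders rate (4) for the singlet, with $N=5$ and $N_X=1$. We use $g_*=10.75$; the smaller value after $e^\pm$ annihilation would raise the abundance. Requiring $m_\pi\eta Y_*=4.37\times10^{-10}$ GeV gives

$$m_\pi^3=193\ {\rm GeV}^3\,\frac{\kappa^2}{\eta^2u_*^4},\qquad u_*+\tfrac43\ln u_*=22.91-\ln\frac{\beta m_\pi^2\,\kappa^{4/3}(2-\kappa)^3}{\eta^{1/3}}. \tag{20}$$

The same scattering length controls self-scattering through (3), so that

$$\boxed{\ \frac{\sigma_{\rm el}}{m_\pi}=0.18\ \frac{\rm cm^2}{\rm g}\;\frac{\eta^2}{\kappa^3}\left(\frac{u_*}{20}\right)^4\ } \tag{21}$$

For other $N$, the prefactor scales as $1/(N^2\alpha)$ at fixed $a$ and $m_\pi$. It increases with $N$ for $N\ge5$.

The remaining dependence on $\beta$ can be removed by unitarity [15]. For identical bosons of relative momentum $k$, the $S$-wave inelastic cross section is at most $2\pi/k^2$. Including the factor $1/2$ for pairs, the thermal average gives

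$$\beta\le\frac{\sqrt{2\pi x}}{m_\pi^2\,(1-\kappa/2)^{3/2}}. \tag{22}$$

The value at $x_*$ bounds $\beta$ at all earlier times. Using it in (20), with the lower limit on $\eta$, gives a maximal mass and a minimal self-scattering cross section.

| $\kappa$ | $x_*$ | $m_\pi$ [MeV] | $\sigma_{\rm el}/m_\pi$ [cm²/g] | maximal $m_\pi$ [MeV] | minimal $\sigma_{\rm el}/m_\pi$ [cm²/g] |
|---|---|---|---|---|---|
| 0.05 | 209 | 14 | 1700 | 21 | 500 |
| 0.1 | 100 | 23 | 180 | 35 | 55 |
| 0.2 | 48 | 38 | 20 | 57 | 6 |

*Table 1: Values of (20) and (21) for a singlet bound state of five pion flavors. Columns two to four use $\beta=m_\pi^{-2}$ and $\eta=1$. The last two columns hold for any $\beta$ obeying (22).*

The self-scattering limit adopted in [3,4] is $2\ {\rm bn/GeV}\simeq1.1\ {\rm cm^2/g}$. The minimal cross section exceeds it by a factor of about 50 at the benchmark $\kappa=0.1$ of those works. At the benchmark $\kappa=0.05$ of [5], the factor is about 450.

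These numbers are leading-order results in two expansions. The effective range and the non-resonant channels enter at relative order $\sqrt\kappa$. An untuned three-body force enters at order $\kappa^{z_0}$, where $z_0\simeq0.69$ is the first positive zero of $G$. Thermal corrections are governed by $T/E_B=2/u_*\simeq0.1$, and we have established their sign only for single exchange. Since $\sigma_{\rm el}/m_\pi\propto1/\alpha$ up to logarithms, restoring the $\kappa=0.1$ benchmark would require these corrections to raise the rate about fiftyfold. The bound reaches the observational limit only for $\kappa\gtrsim0.35$, where $X$ is no longer shallow and (4) ceases to apply.

The spectrum assumed in [3,4], with all 15 symmetric pairs bound, leads to a similar estimate. The zero-range interaction is then flavor blind, and at threshold only the 35 totally symmetric states out of 125 recombine. Equation (10) gives $\alpha\le18.8\,a^4/m_\pi$, whereas the Born rate at the benchmark above is $616\,a^4/m_\pi$. Using the largest allowed threshold rate, $\beta=m_\pi^{-2}$ and $\sigma_{\rm el}=8\pi a^2N_X/N^2$, we obtain $m_\pi\simeq53$ MeV and $\sigma_{\rm el}/m_\pi\sim200\ {\rm cm^2/g}$ at $\kappa=0.1$. This is an estimate rather than a bound, because that spectrum can also contain Efimov trimers, which (12) omits.

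## 4. Conclusion

We have replaced the two approximate steps in even-numbered SIMP freeze out. The formation rate of a shallow singlet is given to all orders in the zero-range interaction by (4). The relic density is given by (19), with the error bound (14). It is limited by three-body collisions and is nearly independent of how efficiently the bound states annihilate.

The binding energy then determines both the DM mass and its self-scattering. For $E_B\lesssim0.1\,m_\pi$, the cases in Table 1 exceed the observational limit by far more than the expected corrections. The cause is the late freeze out, since $\sigma_{\rm el}/m_\pi\propto x_*^4$ at fixed $\kappa$. A viable model needs deeper binding, a tuned three-body resonance, or an additional reaction. Examples of the last are the free $3\to2$ process, $3\pi\to\pi\rho$, and decays of $X$. When $X$ decays, (4) remains the threshold rate at which it forms.
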